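\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[a4paper, total={6in, 9in}]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\dist}{\operatorname{dist}}

\title{Pathwise well-posedness of conservation laws with rough flux on bounded domains, and its failure for exceptional boundary data}
\author{Claude}
\date{Autonomous unpublished manuscript}

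\begin{document}
\maketitle

\small
\begin{center}
ABSTRACT. We study the Dirichlet problem on a bounded Lipschitz domain for scalar conservation laws and degenerate parabolic--hyperbolic equations whose flux is driven by an arbitrary continuous path. For every path the problem is well posed, with continuous dependence on the path in the uniform topology, for all constant boundary data and for all but countably many vertical translates of any continuous boundary datum. The exceptions cannot be removed: uniqueness and the Wong--Zakai theorem fail for a Burgers-type equation on an interval, with continuous boundary data and a path that is H\"older continuous of every order less than one.
\end{center}
\vspace{10pt}
\textbf{MSC2020 subject classification:} \hspace{5pt}60H15, 35L65, 35K65, 35R60\\
\textbf{Keywords:}\hspace{5pt} Rough flux, kinetic solution, Dirichlet boundary conditions, Wong--Zakai approximation, non-uniqueness
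\normalsize

\section{Introduction}
Let $U\subset\R^d$ be a bounded Lipschitz domain and let $z:[0,T]\to\R^N$ be a continuous path. This paper concerns the initial boundary value problem
\begin{equation}\label{eq}
\begin{cases}
d\rho=\nabla\cdot(A(\rho)\nabla\rho)\,dt-\nabla\cdot\big(\sigma(\rho)\circ dz+\nu(\rho)\,dt\big), & \text{on } (0,T)\times U,\\
\rho=g, & \text{on } (0,T)\times\partial U,\\
\rho(0,\cdot)=\rho_0, & \text{on } U.
\end{cases}
\end{equation}
The coefficients are described in Assumption \ref{asm}. The matrix $A\geq0$ may degenerate arbitrarily, and the model case is the conservation law $A=0$. The datum $g$ is continuous. Nothing beyond continuity is asked of $z$, so it may be a sample of fractional Brownian motion with any Hurst index.

On $\R^d$, the solution map for smooth paths extends continuously to all continuous paths. This is the basic fact of the pathwise theory of Lions, Perthame and Souganidis \cite{LPS13,GS17}. We ask whether it remains true on a bounded domain. The difficulty is that a hyperbolic equation attains its boundary datum only where characteristics enter $U$. For a rough path there is no such distinction between inflow and outflow, and the classical boundary estimates grow with the total variation of $z$.

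The answer is positive for almost all data, but not for all. For every continuous path we prove the following.
\begin{enumerate}
\item There are a minimal and a maximal kinetic solution. Each of them satisfies the $L^1$-contraction and comparison principles (Theorem \ref{thm:exist}).
\item They coincide if $g$ is constant on each component of the boundary. For arbitrary $g$, they coincide for the datum $g+c$ for all $c\in\R$ outside a countable set. Whenever they coincide, all Wong--Zakai and vanishing viscosity approximations converge strongly to the unique solution (Theorem \ref{thm:wp}).
\end{enumerate}
We then show that the exceptional set can be non-empty, already for
\begin{equation}\label{burgers}
d\rho+\partial_x\rho\circ dz^1+\partial_x(\rho^2/2)\circ dz^2=0
\end{equation}
on an interval. In Theorem \ref{thm:counter} we construct a continuous $g$ and two sequences of piecewise linear paths with the same uniform limit, whose classical entropy solutions stay a fixed distance apart. This statement does not depend on our notion of solution. The limit path can have any modulus of continuity weaker than Lipschitz, and this is optimal.

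\subsection{Background and relevant literature}
The kinetic formulation is due to Lions, Perthame and Tadmor \cite{LPT}, and Chen and Perthame \cite{CP} extended it to anisotropic degenerate diffusion. Lions, Perthame and Souganidis \cite{LPS13,LPS14} treated rough fluxes by transporting test functions along the characteristics of the kinetic equation. Gess and Souganidis \cite{GS17} proved in this way that \eqref{eq} is well posed on $\R^d$ and on the torus, for every continuous path. For fluxes depending on $x$, see also \cite{GS15,FG19}.

For smooth paths and $A=0$, the Dirichlet problem was solved by Bardos, le Roux and N\'ed\'elec \cite{BLN} and by Otto \cite{Otto}. Imbert and Vovelle \cite{IV} gave a kinetic treatment. Isotropic degenerate diffusion was handled by Carrillo \cite{Car}, by Mascia, Porretta and Terracina \cite{MPT} and by Michel and Vovelle \cite{MV}. Anisotropic results for zero data or on special domains are in \cite{LW,KO,FL}. The stochastic extensions \cite{KN,FLMNZ} add a random source term and leave the flux deterministic.

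Less is known when the noise is in the flux. Clini \cite{Clini} proved pathwise well-posedness for porous medium and fast diffusion equations on smooth domains with zero boundary data. Popat \cite{Popat}, building on Fehrman and Gess \cite{FG24}, treated the generalised Dean--Kawasaki equation with non-zero data on $C^2$ domains. There the noise is Brownian and may depend on $x$, and the proof uses stochastic calculus. In both works a strictly increasing nonlinear diffusion gives the solution a trace. Gassiat and Seeger \cite{GSe} developed a pathwise theory for the homogeneous Neumann problem for fully nonlinear equations on convex domains. In one dimension and after differentiation, this corresponds to zero Dirichlet data. We know of no earlier treatment of \eqref{eq} for a general continuous path with $A=0$ and either $d\geq2$ or non-constant data.

Our starting point is a pair of ideas from \cite{Popat}. The first is to localise the kinetic doubling of variables by a cutoff $\iota_\gamma$ near $\partial U$, and to show that the boundary contribution has a sign without trying to compute it. The second is to bound the kinetic measure by entropies taken relative to an auxiliary function of $x$ that is adapted to the boundary datum. Here both devices are transported along the rough characteristics.

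We also borrow three other ideas. Entropy inequalities that hold up to the boundary on one side of the datum, together with inward-shifted kernels, come from \cite{Car}; see also \cite{ACW}. Generalised kinetic solutions are used as in \cite{Per}. Extremal solutions that agree outside a countable set of constants appear, for a different problem, in Andreianov, B\'enilan and Kruzhkov \cite{ABK}.

\subsection{Organisation and main contributions}
Section \ref{sec:setup} defines solutions. We extend $\rho$ by $g$ and require the kinetic equation to hold across $\partial U$, away from the graph of $g$. This needs neither a trace nor a normal velocity.

Section \ref{sec:unique} proves the comparison theorem. The main new difficulty is that the kinetic measure of a solution has no a priori bound near the graph of its boundary datum. Proposition \ref{prop:local} shows that the part of it which enters the doubling of variables is nevertheless finite.

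Section \ref{sec:exist} contains the a priori estimate, the construction of the extremal solutions and the well-posedness theorem. Section \ref{sec:counter} gives the counterexample. It rests on a boundary layer which multiplies a perturbation of the datum by $3/2$, and which can be nested inside itself indefinitely.

We do not characterise the exceptional data. In particular, we do not know whether a smooth datum can be exceptional.

\section{Setup and kinetic formulation}\label{sec:setup}

\subsection{The coefficients and the driving path}
\begin{assumption}\label{asm}
The set $U$ is a bounded Lipschitz domain, $\sigma\in C^2(\R;\R^{d\times N})$, and $\nu:\R\to\R^d$ is locally Lipschitz. The function $A$ is Borel and locally bounded, with values in the symmetric non-negative $d\times d$ matrices. The data satisfy
\[z\in C([0,T];\R^N),\qquad g\in C([0,T]\times\partial U),\qquad \rho_0\in L^\infty(U).\]
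\end{assumption}

Assumption \ref{asm} is in force throughout. We write
\[a=\sigma',\qquad b=\nu',\qquad S=A^{1/2},\qquad w(h)=h+\sup_{|t-s|\leq h}|z_t-z_s|.\]
Points of $Q=[0,T)\times\R^d\times\R$ are denoted by $X=(t,x,\xi)$, and $\nabla$ acts on $x$. Integrals with no domain or measure are Lebesgue integrals over $Q$.

\begin{definition}[Transported test functions]
A compactly supported function $\varphi$ on $Q$ is a \emph{$z$-test function} if
\[\varphi(t,x,\xi)=\hat\varphi(t,x-a(\xi)z_t,\xi),\]
where $\hat\varphi$ and all its $x$-derivatives are $C^1$. We set
\[D\varphi=(\partial_t\hat\varphi)(t,x-a(\xi)z_t,\xi),\qquad \cL\varphi=D\varphi+b(\xi)\cdot\nabla\varphi+A(\xi):\nabla^2\varphi.\]
\end{definition}

If $z$ is Lipschitz then $D=\partial_t+a(\xi)\dot z\cdot\nabla$. The symbol $\partial_\xi\varphi$ always denotes the derivative at fixed $(t,x)$, which is a continuous function.

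Smooth functions are turned into $z$-test functions by averaging along characteristics. For $\psi\in C_c^\infty(Q)$, extended by zero to $t\geq T$, and $h\in(0,1)$, let
\[\psi^h(t,x,\xi)=\frac1h\int_t^{t+h}\psi\big(r,x+a(\xi)(z_r-z_t),\xi\big)\,dr.\]

\begin{lemma}\label{lem:avg}
The function $\psi^h$ is a $z$-test function, and
\begin{align}
D\psi^h&=h^{-1}\big[\psi\big(t+h,x+a(\xi)(z_{t+h}-z_t),\xi\big)-\psi(t,x,\xi)\big],\nonumber\\
\partial_\xi\psi^h&=(\partial_\xi\psi)^h+\frac1h\int_t^{t+h}\nabla\psi\big(r,x+a(\xi)(z_r-z_t),\xi\big)\cdot a'(\xi)(z_r-z_t)\,dr.\label{dxi}
\end{align}
Hence there is a constant $C$, independent of $z$ and $h$, such that $\psi^h$ is supported within distance $Cw(h)$ of the support of $\psi$, and
\[|\cL\psi^h|\leq C/h,\qquad |\partial_\xi\psi^h-\partial_\xi\psi|\leq Cw(h).\]
\end{lemma}
\begin{proof}
Take $\hat\varphi(t,x,\xi)=h^{-1}\int_t^{t+h}\psi(r,x+a(\xi)z_r,\xi)\,dr$ and differentiate.
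\end{proof}

\subsection{Definition of kinetic solution}
Extend $g$ to a bounded continuous function on $[0,T]\times\R^d$, and extend $\rho_0$ by $g(0,\cdot)$ outside $U$. Put $\chi_0=\one_{\{\xi<\rho_0\}}$ and
\[\cO_g=\{(t,x,\xi)\in Q:\ x\in U\ \text{ or }\ \xi\neq g(t,x)\}.\]
This set is relatively open in $Q$.

\begin{definition}[Kinetic solution]\label{def:sol}
A \emph{generalised solution} with data $(z,g,\rho_0)$, bounded by $M$, is a measurable function $\chi:Q\to[0,1]$ which is non-increasing in $\xi$, together with a non-negative Radon measure $q$ on $\cO_g$, with the following properties. We write $p=-\partial_\xi\chi$.
\begin{enumerate}
\item Boundedness and exterior values: $\chi=\one_{\{\xi<g\}}$ for $x\notin U$. For $x\in U$, $\chi=1$ when $\xi<-M$ and $\chi=0$ when $\xi>M$. The measure $q$ is concentrated on $\{x\in\bar U,\ |\xi|\leq M\}$.
\item Parabolic dissipation: there is $J\in L^2_{\rm loc}(\cO_g,p;\R^d)$ with $|J|^2p\leq q$ such that $S(\xi)\nabla\chi=Jp$ in the sense of distributions on $\cO_g\cap\{t>0\}$.
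\item The kinetic equation: for every $z$-test function $\varphi$ supported in $\cO_g$,
\begin{equation}\label{kin}
\int\chi\,\cL\varphi+\int_{\R^{d+1}}\chi_0\,\varphi(0,\cdot)\,dx\,d\xi=\int\partial_\xi\varphi\,dq.
\end{equation}
\end{enumerate}
If $\chi=\one_{\{\xi<\rho\}}$ for a function $\rho$, we call $\rho$ a \emph{kinetic solution} of \eqref{eq}.
\end{definition}

\begin{remark}\label{rem:def}
(i) Inside $U$, points 2 and 3 are the chain rule and the kinetic equation of \cite{CP,GS17}. The boundary condition is the requirement that they persist across $\partial U$, where $q$ may have mass.

(ii) The left side of \eqref{kin} vanishes if $\chi$ and $\chi_0$ are replaced by $1$. Thus $1-\chi$ satisfies \eqref{kin} with $-q$ in place of $q$. Since $\chi$ is locally constant on $\cO_g\cap\{x\notin\bar U\}$, a partition of unity also shows that the definition does not depend on the extension of $g$. We choose extensions as convenient.

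(iii) The function $1-\chi(t,x,-\xi)$ is a generalised solution with data $(z,-g,-\rho_0)$ for the coefficients $a(-\xi)$, $b(-\xi)$, $A(-\xi)$. We refer to this symmetry as \emph{reflection}.

(iv) When a test function is not compactly supported in $\xi$, we tacitly multiply it by a cutoff equal to one on $|\xi|\leq M+1$. The derivative of this cutoff does not meet $q$.
\end{remark}

The next lemma shows that the classical approximations of \eqref{eq} are kinetic solutions.

\begin{lemma}\label{lem:classical}
Let $M=\max(\|\rho_0\|_\infty,\|g\|_\infty)$.
\begin{enumerate}
\item[(a)] Suppose that $z$ is Lipschitz, $g$ is smooth, and $A$ is continuous and uniformly positive definite. Then \eqref{eq} has a weak solution with $\rho-g\in L^2(0,T;H_0^1(U))$, and it is a kinetic solution bounded by $M$.
\item[(b)] Suppose that $A=0$, $U$ is smooth and $z$ is piecewise linear. Then the entropy solution of \cite{BLN,Otto} is a kinetic solution bounded by $M$.
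\end{enumerate}
\end{lemma}
\begin{proof}
(a) Truncate the coefficients outside $[-M,M]$. Freezing them and applying Schauder's theorem with the Aubin--Lions lemma gives a weak solution. Testing with $(\rho-M)_+$ and $(-M-\rho)_+$ gives $|\rho|\leq M$.

Extend $\rho$ by $g$, so that $\rho\in L^2(0,T;H^1_{\rm loc}(\R^d))$. Set $J=S(\rho)\nabla\rho$ and $q=|J|^2p$ on $\cO_g$. Point 2 is the chain rule in $H^1$. If $\varphi$ is smooth and supported in $\cO_g$, then $\varphi(t,x,\rho)$ vanishes outside $U$ and belongs to $L^2(0,T;H_0^1(U))$. Testing the equation with this function gives
\[\int\chi\big(\partial_t\varphi+(b+a\dot z)\cdot\nabla\varphi+A:\nabla^2\varphi\big)+\int\chi_0\,\varphi(0,\cdot)\,dx\,d\xi=\int\partial_\xi\varphi\,dq.\]
This extends to $z$-test functions by mollification.

(b) The entropy inequality for $(\rho-k)_+$ holds for test functions that need not vanish on $\partial U$, provided $k\geq g$ on the boundary part of their support. The same is true for $(k-\rho)_+$ when $k\leq g$; see \cite{Otto,IV}. The two defect measures agree inside $U$, because $\rho$ is a weak solution. Together they define $q(\cdot,k)$, and differentiation in $k$ gives \eqref{kin}. Point 2 holds with $J=0$.
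\end{proof}

\begin{lemma}[Initial condition]\label{lem:initial}
Every generalised solution satisfies
\[\lim_{\tau\to0}\frac1\tau\int_0^\tau\int_{U\times\R}|\chi-\chi_0|\,dx\,d\xi\,dt=0.\]
\end{lemma}
\begin{proof}
Let $\chi_*$ be a weak-$*$ limit point of $\tau^{-1}\int_0^\tau\chi\,dt$ on $U\times\R$. For $0\leq\phi\in C_c^\infty(U)$ and smooth $\vartheta$, use in \eqref{kin} approximations of
\[(1-t/\tau)_+\,\phi\big(x-a(\xi)(z_t-z_0)\big)\,\vartheta(\xi).\]
Letting $\tau\to0$ gives
\[\int(\chi_*-\chi_0)\phi\vartheta\,dx\,d\xi=-\int_{\{t=0\}}\phi\vartheta'\,dq.\]
The choice $\vartheta=1$ shows that $\int(\chi_*-\chi_0)\,d\xi=0$ for almost every $x$. The choice $\vartheta=\xi$ then gives
\[\int(\chi_*-\chi_0)(\xi-\rho_0)\phi\,dx\,d\xi\leq0.\]
The integrand is non-negative, so $\chi_*=\chi_0$. The lemma follows because $|\chi-\chi_0|=(\chi-\chi_0)(1-2\chi_0)$.
\end{proof}

\section{Uniqueness}\label{sec:unique}
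In this section $(\chi^i,q^i)$, $i=1,2$, are generalised solutions bounded by $M$ with data $(z,g^i,\rho_0^i)$, and
\[P=\chi^1(1-\chi^2)\one_{\{x\in U\}}.\]
For kinetic solutions, $\int P\,d\xi=(\rho^1-\rho^2)_+$ in $U$. If $g^1<g^2$ or $g^1=g^2$ on the boundary, we choose extensions with the same property everywhere.

\subsection{Convolution kernels and cutoff functions}
\begin{definition}\label{def:cut}
\begin{itemize}
\item Boundary charts. Since $U$ is Lipschitz, $\partial U$ is covered by finitely many small open balls $B_j$, $j\geq1$, with the following property. There are unit vectors $e_j$ and $r_0>0$ such that, for all small $\epsilon$,
\begin{equation}\label{cone}
B(x+\epsilon e_j,2r_0\epsilon)\subset U\qquad\text{for all }x\in B_j\cap\bar U.
\end{equation}
Fix $0\leq\zeta_j\in C_c^\infty(B_j)$ with $\sum_j\zeta_j=1$ near $\partial U$.
\item Kernels. In the chart $B_j$, $\kappa^\epsilon$ is a smooth probability density supported in $B(\epsilon e_j,r_0\epsilon)$. We write $\varrho^\delta$ for a standard mollifier on $\R$.
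\item Spatial cutoff. Let $\Gamma_\gamma=\{x\in U:\dist(x,\partial U)\leq\gamma\}$. Choose $\iota_\gamma\in C_c^\infty(U;[0,1])$ equal to one on $U\setminus\Gamma_\gamma$, with $|\nabla\iota_\gamma|\leq C/\gamma$.
\item Regions. An \emph{upper region} is a set
\[V=\{(t,x,\xi):\ 0<t<T,\ x\in B_j,\ \xi>g^1(t,x)\}.\]
An \emph{interior region} is a set $V=(0,T)\times B_0\times\R$ with $B_0\Subset U$ open. In an interior region any of the kernels $\kappa^\epsilon$ may be used.
\end{itemize}
\end{definition}

A rough path does not preserve the monotonicity in $\xi$ of a general test function, because of the last term in \eqref{dxi}. It does preserve it for entropies taken relative to a paraboloid. These replace the harmonic functions used in \cite{Popat}.

\begin{lemma}\label{lem:parab}
Let $X_0=(t_0,x_0,\xi_0)\in Q$ with $|\xi_0|\leq M$, and let $0<r<T-t_0$. There are $0\leq\psi_\pm\in C_c^\infty(Q)$, constants $\varepsilon,c>0$ and a neighbourhood of $X_0$, all independent of $z$, with the following property. If $w(h)\leq\varepsilon$, then
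\begin{itemize}
\item $\psi_\pm^h$ is supported in $\{|(t,x)-(t_0,x_0)|<r,\ \pm(\xi-\xi_0)>-r\}$;
\item $\pm\partial_\xi\psi_\pm^h\geq0$ for $|\xi|\leq M+1$, and $\pm\partial_\xi\psi_\pm^h\geq c$ on the neighbourhood of $X_0$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $\Lambda$ be smooth, with $\Lambda=0$ on $(-\infty,0]$ and $\Lambda'>0$ on $(0,\infty)$. For large $R$ put
\[\psi_\pm=\Lambda\big(r/2\pm(\xi-\xi_0)-R|(t,x)-(t_0,x_0)|^2\big).\]
For $|\xi|\leq M+1$ we have $|\nabla\psi_\pm|\leq C|\partial_\xi\psi_\pm|$. If $w(h)$ is small, \eqref{dxi} therefore gives $\pm\partial_\xi\psi^h_\pm\geq\frac12(\pm\partial_\xi\psi_\pm)^h$. The claims follow.
\end{proof}

\subsection{Uniqueness proof}
We first double the variables at a fixed spatial scale. Put
\[P_\epsilon(t,x,\xi)=\chi^1(t,x,\xi)\int\kappa^\epsilon(y-x)\big(1-\chi^2(t,y,\xi)\big)\,dy.\]
For $F\in C_c(V)$ put
\[F_\epsilon(t,y,\xi)=\int_UF(t,x,\xi)\kappa^\epsilon(y-x)\,dx.\]
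By \eqref{cone}, $F_\epsilon$ vanishes unless $y\in U$ and $\dist(y,\partial U)\geq r_0\epsilon$.

\begin{lemma}[Doubling of variables]\label{lem:double}
Let $V$ be an upper or interior region and let $\epsilon$ be small. There are non-negative Radon measures $\lambda_\epsilon,\mu_\epsilon$ on $V$ with
\begin{equation}\label{mueps}
\lambda_\epsilon\leq q^1,\qquad\int F\,d\mu_\epsilon\leq\int F_\epsilon\,dq^2\quad\text{for }0\leq F\in C_c(V),
\end{equation}
such that every non-negative $z$-test function $\varphi$ supported in $V$ satisfies
\begin{equation}\label{doubled}
-\int P_\epsilon\,\cL\varphi\leq\int\partial_\xi\varphi\,d(\mu_\epsilon-\lambda_\epsilon).
\end{equation}
\end{lemma}
\begin{proof}
Write $Y=(s,y,\eta)$ and $\bar\chi^2=1-\chi^2$, and set
\[\cK(X,Y)=\kappa^\epsilon\big(y-a(\eta)z_s-x+a(\xi)z_t\big)\varrho^\delta(t-s)\varrho^\delta(\xi-\eta),\qquad\Theta(X,Y)=\varphi(X)\cK(X,Y).\]
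On $V$, the function $\chi^1$ and the measures $p^1,q^1$ vanish for $x\notin\bar U$. If $\delta$ is small, $x\in\bar U$ and $\Theta(X,Y)\neq0$, then $y\in U$ and $\dist(y,\partial U)\geq r_0\epsilon/2$, by \eqref{cone}. So the properties of $\chi^2$ and $q^2$ will be used only inside $U$.

Test the equation for $\chi^1$ with $\int\Theta\bar\chi^2\,dY$, and the equation for $\bar\chi^2$ with $\int\Theta\chi^1\,dX$. Both are admissible $z$-test functions. The sum of the two identities is
\[\iint\chi^1\bar\chi^2(\cL_X+\cL_Y)\Theta=\iint\partial_\xi\Theta\,\bar\chi^2\,dY\,dq^1-\iint\partial_\eta\Theta\,\chi^1\,dX\,dq^2.\]
Let $\mathcal R=(\partial_\xi+\partial_\eta)\Theta$. Since $\partial_\eta\bar\chi^2=p^2$ and $\partial_\xi\chi^1=-p^1$, the right side equals
\[\iint\mathcal R\,\bar\chi^2\,dY\,dq^1-\iint\mathcal R\,\chi^1\,dX\,dq^2+\iint\Theta\,(dq^1dp^2+dp^1dq^2).\]
By point 2 of Definition \ref{def:sol}, the last integral is at least
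\[2\iint\Theta\,J^1\cdot J^2\,dp^1dp^2=-2\iint\chi^1\bar\chi^2\,(S(\xi)\nabla_x)\cdot(S(\eta)\nabla_y)\Theta.\]
Consequently
\begin{multline}\label{predouble}
\iint\chi^1\bar\chi^2\Big[D_X+D_Y+b(\xi)\cdot\nabla_x+b(\eta)\cdot\nabla_y+|S(\xi)\nabla_x+S(\eta)\nabla_y|^2\Big]\Theta\\
\geq\iint\mathcal R\,\bar\chi^2\,dY\,dq^1-\iint\mathcal R\,\chi^1\,dX\,dq^2.
\end{multline}

We let $\delta\to0$. The operators $D_X+D_Y$ and $\nabla_x+\nabla_y$ annihilate $\cK$. Hence the bracket applied to $\Theta$ equals $\cK\,\cL\varphi$, up to an error with bounded support and of size at most
\[C_\epsilon\big(|b(\xi)-b(\eta)|+|S(\xi)-S(\eta)|\big)\varrho^\delta(t-s)\varrho^\delta(\xi-\eta).\]
By continuity of translations in $L^1_{\rm loc}$, the left side of \eqref{predouble} converges to $\int P_\epsilon\cL\varphi$.

Next,
\[|\mathcal R-\cK\,\partial_\xi\varphi|\leq C_\epsilon\,\varphi\,|a'(\xi)z_t-a'(\eta)z_s|\,\varrho^\delta(t-s)\varrho^\delta(\xi-\eta).\]
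This error contributes $o(1)$, because $a'$ and $z$ are continuous and $q^1,q^2$ are finite on the compact sets involved. What remains on the right of \eqref{predouble} is $\int\partial_\xi\varphi\,d(\lambda_{\epsilon,\delta}-\mu_{\epsilon,\delta})$, where
\[\lambda_{\epsilon,\delta}=\Big(\int\cK\bar\chi^2\,dY\Big)q^1,\qquad\mu_{\epsilon,\delta}=\chi^1(X)\Big(\int\cK\,dq^2(Y)\Big)dX.\]
These measures do not depend on $\varphi$, and they are locally bounded on $V$ as $\delta\to0$. Any pair of weak limit points satisfies \eqref{mueps} and \eqref{doubled}.
\end{proof}

When $g^1<g^2$, an upper region contains the graph of $g^2$ over a part of $\partial U$, and there we have no bound on $q^2$. The measures $\mu_\epsilon$ remain bounded all the same.

\begin{proposition}[Local inequality]\label{prop:local}
Suppose that $V$ is an interior region, or that $V$ is an upper region and either $g^1=g^2$ or $g^1<g^2$. There are non-negative Radon measures $\lambda,\mu$ on $V$ such that $\mu\leq\one_{\{x\in U\}}q^2$ on $V\cap\cO_{g^2}$, and
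\[-\int P\,\cL\varphi\leq\int\partial_\xi\varphi\,d(\mu-\lambda)\]
for every non-negative $z$-test function $\varphi$ supported in $V$.
\end{proposition}
\begin{proof}
We have $P_\epsilon\to P$ in $L^1_{\rm loc}(V)$ and $\lambda_\epsilon\leq q^1$. If $0\leq F\in C_c(V\cap\cO_{g^2})$, then \eqref{mueps} and dominated convergence give
\begin{equation}\label{mulim}
\limsup_{\epsilon\to0}\int F\,d\mu_\epsilon\leq\int_{\{x\in U\}}F\,dq^2.
\end{equation}
It therefore suffices to bound $\mu_\epsilon$ near each $X_0\in V\setminus\cO_{g^2}$, and then to pass to weak limits in \eqref{doubled}.

Such a point exists only if $g^1<g^2$, and it satisfies $\xi_0=g^2(t_0,x_0)$. Choose $r>0$ and $k<k'$ such that the closed $r$-ball about $(t_0,x_0)$ lies in $(0,T)\times B_j$, and $g^1<k<k'<g^2$ on this ball. Let $\theta(\xi)$ be smooth and non-decreasing, with $\theta=0$ for $\xi\leq k$ and $\theta=1$ for $\xi\geq k'$. Take $\psi_-$ from Lemma \ref{lem:parab}, fix $h$ with $w(h)\leq\varepsilon$, and use $\varphi=\theta\psi_-^h$ in \eqref{doubled}. This gives
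\[\int\theta\,(-\partial_\xi\psi_-^h)\,d\mu_\epsilon\leq\int P_\epsilon\,\cL\varphi+\int\theta'\psi_-^h\,d\mu_\epsilon+\int|\partial_\xi\varphi|\,dq^1.\]
The function $\theta'\psi_-^h$ is supported in $V\cap\cO_{g^2}$, so the right side is bounded as $\epsilon\to0$, by \eqref{mulim}. The integrand on the left is non-negative on the support of $\mu_\epsilon$, and it is at least $c$ near $X_0$.
\end{proof}

\begin{theorem}[Comparison]\label{thm:comp}
Suppose that one of the following holds.
\begin{enumerate}
\item[(a)] $g^1<g^2$ on $[0,T]\times\partial U$.
\item[(b)] $g^1=g^2$, and this function is constant on each component of $[0,T]\times\partial U$.
\item[(c)] $g^1=g^2$, $A=0$ and $z$ is Lipschitz.
\end{enumerate}
Then for almost every $t\in(0,T)$,
\begin{equation}\label{comp}
\int_{U\times\R}\chi^1(1-\chi^2)(t)\,dx\,d\xi\leq\|(\rho_0^1-\rho_0^2)_+\|_{L^1(U)}.
\end{equation}
\end{theorem}

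Case (c) is classical \cite{Otto}. We include it to show that Theorem \ref{thm:counter} is optimal.

\begin{proof}
By Lemma \ref{lem:initial}, it is enough to prove that $-\int P\omega'\leq0$ for every $0\leq\omega\in C_c^\infty(0,T)$. Define
\[\psi_0=\omega\iota_\gamma,\qquad\psi_j=\omega\zeta_j(1-\iota_\gamma)\quad(j\geq1),\qquad\cE_h(\psi)=-\int P\,\cL\psi^h.\]
For small $\gamma$ the $\psi_j$ sum to $\omega$ in a neighbourhood of $\bar U$. By linearity and Lemma \ref{lem:avg}, for small $h$,
\begin{equation}\label{sum}
\sum_{j\geq0}\cE_h(\psi_j)=-\int P\,\frac{\omega(t+h)-\omega(t)}h,
\end{equation}
and the right side tends to $-\int P\omega'$. The individual terms may be of size $1/h$ a priori, but we only need to bound them from above.

\smallskip\noindent\textbf{Interior term.} We have $\partial_\xi\psi_0=0$. Proposition \ref{prop:local} and Lemma \ref{lem:avg} give $\cE_h(\psi_0)\leq C_\gamma w(h)$. It remains to show that, for $j\geq1$,
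\begin{equation}\label{goal}
\limsup_{\gamma\to0}\ \limsup_{h\to0}\ \cE_h(\psi_j)\leq0.
\end{equation}
Let $\theta$ be smooth and non-decreasing, with $\theta=0$ on $(-\infty,0]$ and $\theta=1$ on $[1,\infty)$.

\smallskip\noindent\textbf{Boundary terms in case (a).} Choose $\varsigma>0$ and a smooth $G$ with $g^1<G<G+\varsigma<g^2$ on $[0,T]\times\bar B_j$. Put $\theta_+=\theta((\xi-G)/\varsigma)$ and $\theta_-=1-\theta_+$.

The function $\psi_j\theta_+$ is supported in an upper region. Its $\xi$-derivative is non-negative and bounded uniformly in $\gamma$, and it is supported in a compact set $K\subset\cO_{g^1}\cap\cO_{g^2}$ that does not depend on $\gamma$. By Proposition \ref{prop:local} and Lemma \ref{lem:avg},
\begin{equation}\label{upper}
\limsup_{h\to0}\cE_h(\psi_j\theta_+)\leq\int\partial_\xi(\psi_j\theta_+)\,d(\mu-\lambda)\leq Cq^2\big(K\cap\{x\in\Gamma_\gamma\}\big).
\end{equation}
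Here we discarded $\lambda$, which carries the boundary part of $q^1$ and has the favourable sign. The sets $\Gamma_\gamma$ decrease to the empty set, so the right side tends to zero with $\gamma$. Reflection, with the two solutions exchanged, gives the same conclusion for $\psi_j\theta_-$. This proves \eqref{goal}.

\smallskip\noindent\textbf{Boundary terms in case (b).} We may assume that $B_j$ meets a single component $\Sigma$ of $\partial U$, and that $g=k$ on $B_j$ and near $\Sigma$. Let $I\subset(0,T)$ be a compact interval containing the support of $\omega$ in its interior, and let $\Sigma'$ be a small closed neighbourhood of $\Sigma$. We claim that
\begin{equation}\label{level}
\int_{I\times\Sigma'\times\R}\vartheta(\xi)\,dq^i\leq C\|\vartheta\|_{L^1}\qquad\text{for all }0\leq\vartheta\in C_c^\infty(k,\infty).
\end{equation}
To see this, take $0\leq\tilde\omega\in C_c^\infty(0,T)$ equal to one near $I$. Take a cutoff $0\leq\phi\in C_c^\infty(\R^d)$ equal to one near $\Sigma'$, supported where $g=k$ and away from $\partial U\setminus\Sigma$. Fix a small $h_0$ and use
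\[\varphi=(\tilde\omega\phi)^{h_0}\int_k^\xi\vartheta\]
in \eqref{kin}. The left side is $O(\|\vartheta\|_{L^1})$. The function $\partial_\xi(\tilde\omega\phi)^{h_0}$ is supported away from $\partial U$, where $q^i$ is finite, so its contribution is also $O(\|\vartheta\|_{L^1})$. This proves \eqref{level}. In particular
\[(q^1+q^2)\big(I\times\Sigma'\times(k,\infty)\big)<\infty.\]

Let $\theta_n(\xi)=\theta(n(\xi-k)-1)$, and let $\pi_n$ be the $(t,x)$-marginal of $\theta_n'q^2$ on $I\times\Sigma'$. By \eqref{level}, a subsequence of $\pi_n$ converges weakly to a finite measure $\pi$, which does not depend on $\epsilon$, $h$ or $\gamma$. Take $\epsilon$ and $w(h)$ small compared with $\gamma$, and use $\varphi=\theta_n\psi_j^h$ in \eqref{doubled}. Dropping the non-positive term $-\int\theta_n'\psi_j^h\,d\lambda_\epsilon$ and using \eqref{mueps}, we find
\[-\int P_\epsilon\,\theta_n\,\cL\psi_j^h\leq\|\omega\|_\infty\,\pi_n(E)+C_\gamma w(h),\]
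where
\[E=I\times\{y\in\Sigma'\cap\Gamma_{2\gamma}:\ \dist(y,\partial U)\geq r_0\epsilon\}.\]
The set $E$ is compact, so $\limsup_n\pi_n(E)\leq\pi(E)$. Letting $n\to\infty$ and then $\epsilon\to0$ gives
\[-\int_{\{\xi>k\}}P\,\cL\psi_j^h\leq\|\omega\|_\infty\,\pi(I\times\Gamma_{2\gamma})+C_\gamma w(h).\]
Reflection gives a bound of the same form on $\{\xi<k\}$. Letting $h\to0$ and then $\gamma\to0$ proves \eqref{goal}.

\smallskip\noindent\textbf{Boundary terms in case (c).} For $\varsigma>0$ choose a smooth $G$ with $|G-g|<\varsigma$, and put $\theta_\pm=\theta(\pm(\xi-G)/\varsigma-2)$. The functions $\psi_j\theta_\pm$ are handled as in \eqref{upper}. The remainder $\psi=\psi_j(1-\theta_+-\theta_-)$ is supported in $|\xi-G|\leq3\varsigma$. Since $z$ is Lipschitz, $A=0$ and $|\Gamma_\gamma|\leq C\gamma$,
\[\limsup_{h\to0}|\cE_h(\psi)|\leq C\int_{\{x\in U\}}\big(|\partial_t\psi|+|\nabla\psi|\big)\leq C_\varsigma\gamma+C\varsigma.\]
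Letting $\gamma\to0$ and then $\varsigma\to0$ proves \eqref{goal}.

\smallskip\noindent\textbf{Conclusion.} In each case \eqref{sum} and \eqref{goal} give $-\int P\omega'\leq0$.
\end{proof}

\section{Existence}\label{sec:exist}

\subsection{A priori estimate and compactness}
We say that a sequence of generalised solutions $(\chi_n,q_n)$ \emph{approximates} the problem with data $(z,g,\rho_0)$ if the following hold. The solutions have a common bound $M$. Their data satisfy $z_n\to z$ and $g_n\to g$ uniformly, and $\rho_{0,n}\to\rho_0$ in $L^1(U)$. Their diffusion matrices $A_n$ are locally uniformly bounded and converge to $A$ almost everywhere. We extend the $g_n$ so that they converge uniformly on $[0,T]\times\R^d$.

\begin{proposition}[Bound on the kinetic measure]\label{prop:apriori}
For an approximating sequence and every compact $K\subset\cO_g$, we have $\limsup_nq_n(K)<\infty$.
\end{proposition}
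\begin{proof}
It suffices to bound $q_n$ near each $X_0\in\cO_g$ with $|\xi_0|\leq M$. By reflection we may assume that $x_0\in U$ or $\xi_0>g(t_0,x_0)$. For small $r$ and large $n$, the set
\[\{|(t,x)-(t_0,x_0)|<r,\ \xi>\xi_0-r\}\]
is then contained in $\cO_{g_n}$. Take $\psi_+$ from Lemma \ref{lem:parab}. The $z_n$ are equicontinuous, so one value of $h$ gives $w(h)\leq\varepsilon$ for all of them. Equation \eqref{kin} and Lemma \ref{lem:avg} yield
\[\int\partial_\xi\psi_+^h\,dq_n\leq C/h.\]
The integrand is non-negative on the support of $q_n$, and it is at least $c$ near $X_0$.
\end{proof}

\begin{proposition}[Compactness]\label{prop:compact}
Every approximating sequence has a subsequence along which $\chi_n$ converges weakly-$*$ to a generalised solution with data $(z,g,\rho_0)$, bounded by $M$.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:apriori}, we may assume that $\chi_n\to\chi$ weakly-$*$ and that $q_n\to q$ weakly on $\cO_g$. Then $p_n\to p$ weakly, and point 1 of Definition \ref{def:sol} holds.

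Let $\varphi$ be a $z$-test function supported in $\cO_g$. For large $n$, the function $\varphi_n=\hat\varphi(t,x-a(\xi)z_n(t),\xi)$ is supported in a fixed compact subset of $\cO_g$ that is contained in $\cO_{g_n}$. Moreover $\partial_\xi\varphi_n\to\partial_\xi\varphi$ uniformly and $\cL_n\varphi_n\to\cL\varphi$ in $L^1$. So \eqref{kin} passes to the limit.

For $0\leq\phi\in C_c^\infty(\cO_g\cap\{t>0\})$ and a smooth vector field $v$, point 2 gives
\[2\langle S_n\nabla\chi_n,\phi v\rangle\leq\int\phi|v|^2\,dp_n+\int\phi\,dq_n.\]
Since $S_n\to S$ in $L^1_{\rm loc}$, the same inequality holds for the limits. Scaling $v$ shows that $v\mapsto\langle S\nabla\chi,\phi v\rangle$ is bounded on $L^2(\phi p)$, with norm at most $(\int\phi\,dq)^{1/2}$. By the Riesz theorem, $S\nabla\chi=Jp$ with $\int\phi|J|^2\,dp\leq\int\phi\,dq$. This is point 2.
\end{proof}

\subsection{Existence of solutions and well-posedness}
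\begin{theorem}[Extremal solutions]\label{thm:exist}
For all data $(z,g,\rho_0)$ there are kinetic solutions $\rho^\pm=\rho^\pm[z,g,\rho_0]$, bounded by $\max(\|\rho_0\|_\infty,\|g\|_\infty)$, such that every generalised solution with these data satisfies
\begin{equation}\label{sandwich}
\one_{\{\xi<\rho^-\}}\leq\chi\leq\one_{\{\xi<\rho^+\}}.
\end{equation}
If $g^1\leq g^2$, then for either sign and almost every $t$,
\begin{equation}\label{contraction}
\big\|\big(\rho^\pm[z,g^1,\rho_0^1]-\rho^\pm[z,g^2,\rho_0^2]\big)_+(t)\big\|_{L^1(U)}\leq\|(\rho_0^1-\rho_0^2)_+\|_{L^1(U)}.
\end{equation}
\end{theorem}
\begin{proof}
Approximate $z$ and $g$ by smooth functions, and $A$ by $A*\varrho^{1/n}+n^{-1}\mathrm{Id}$. Lemma \ref{lem:classical}(a) and Proposition \ref{prop:compact} give a generalised solution for any data, with the stated bound.

Let $\chi^{(n)}$ be such a solution with data $(z,g+1/n,\rho_0)$. By Theorem \ref{thm:comp}(a), $\chi^{(n+1)}(1-\chi^{(n)})=0$ for $x\in U$. Hence the $\chi^{(n)}$ decrease to a limit $\chi^+$. By Proposition \ref{prop:compact}, $\chi^+$ is a generalised solution with data $(z,g,\rho_0)$.

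If $\chi$ is any generalised solution with these data, Theorem \ref{thm:comp}(a) gives $\chi(1-\chi^{(n)})=0$, and so $\chi(1-\chi^+)=0$. The choice $\chi=\chi^+$ shows that $\chi^+$ takes only the values $0$ and $1$. Being non-increasing in $\xi$, it equals $\one_{\{\xi<\rho^+\}}$ for a function $\rho^+$. This also proves the upper bound in \eqref{sandwich}.

For \eqref{contraction}, apply Theorem \ref{thm:comp}(a) to $\rho^+[z,g^1,\rho^1_0]$ and the solutions $\chi^{(n)}$ with data $(z,g^2+1/n,\rho_0^2)$, and let $n\to\infty$. The statements on $\rho^-$ follow by reflection.
\end{proof}

\begin{definition}
The pair $(z,g)$ is \emph{regular} if $\rho^+[z,g,\rho_0]=\rho^-[z,g,\rho_0]$ for every $\rho_0\in L^\infty(U)$.
\end{definition}

For a regular pair there is exactly one generalised solution for each $\rho_0$. It is a kinetic solution, and the solution map is an order preserving $L^1$-contraction.

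\begin{theorem}[Well-posedness]\label{thm:wp}
Let $z$ be any continuous path.
\begin{enumerate}
\item[(i)] If $g$ is constant on each component of $[0,T]\times\partial U$, then $(z,g)$ is regular.
\item[(ii)] For every continuous $g$, the pair $(z,g+c)$ is regular for all $c\in\R$ outside a countable set. The data $g$ for which $(z,g)$ is regular form a dense $G_\delta$ subset of $C([0,T]\times\partial U)$.
\item[(iii)] Let $Z$ be a continuous stochastic process with any law, and let $g$ be continuous. For all $c$ outside a deterministic countable set, $(Z,g+c)$ is almost surely regular.
\item[(iv)] Suppose that $(z,g)$ is regular, and let $\rho$ be the solution with initial condition $\rho_0$. Then every approximating sequence of kinetic solutions $\rho_n$ converges to $\rho$ in $L^1((0,T)\times U)$.
\end{enumerate}
\end{theorem}

By Lemma \ref{lem:classical}, part (iv) covers vanishing viscosity and Wong--Zakai approximations, with no relation between the viscosity and the regularity of $z_n$. In dimension one, part (i) covers all time-independent data.

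\begin{proof}
Part (i) is Theorem \ref{thm:comp}(b) applied to $\rho^+$ and $\rho^-$.

For (ii) and (iii), fix a countable set $\mathcal D\subset L^\infty(U)$ that is dense in $L^1(U)$. By \eqref{contraction}, regularity only has to be checked for $\rho_0\in\mathcal D$. For such $\rho_0$ put
\[m^\pm(z,g)=\int_0^T\!\!\int_U\rho^\pm[z,g,\rho_0]\,dx\,dt.\]
By Proposition \ref{prop:compact} and \eqref{sandwich}, $m^+$ is upper semicontinuous and $m^-$ is lower semicontinuous in $(z,g)$. In particular they are Borel, and the regular pairs form a $G_\delta$ set. By Theorem \ref{thm:comp}(a),
\[m^+(z,g+c)\leq m^-(z,g+c')\qquad\text{for }c<c'.\]
The open intervals $(m^-(z,g+c),m^+(z,g+c))$, $c\in\R$, are therefore pairwise disjoint, so only countably many are non-empty. Taking the union over $\mathcal D$ proves (ii). The same argument applied to $\mathbb E\,m^\pm(Z,g+c)$ proves (iii).

For (iv), Proposition \ref{prop:compact} and uniqueness show that $\chi_n\to\chi=\one_{\{\xi<\rho\}}$ weakly-$*$. Hence
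\[\|\rho_n-\rho\|_{L^1}=\int_{\{x\in U\}}(\chi_n-\chi)(1-2\chi)\to0.\qedhere\]
\end{proof}

\section{Non-uniqueness for exceptional boundary data}\label{sec:counter}
We now consider \eqref{burgers}, so that $d=1$, $N=2$, $A=0$, $\nu=0$ and $\sigma(\xi)=(\xi,\xi^2/2)$.

\begin{theorem}\label{thm:counter}
Let $U=(0,14)$, $T=2$ and $\rho_0=0$. Let $\varpi:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\varpi(h)/h\to\infty$ as $h\to0$. There exist a continuous datum $g$, a path $z$ with $|z_t-z_s|\leq C\varpi(|t-s|)$, and piecewise linear paths $z^{(n,\pm)}$ converging uniformly to $z$, with the following property. The entropy solutions $\rho^{(n,\pm)}$ of \eqref{burgers} with data $(z^{(n,\pm)},g,0)$ satisfy
\begin{equation}\label{apart}
\int_U\rho^{(n,+)}(t)\,dx\geq\frac12,\qquad\int_U\rho^{(n,-)}(t)\,dx\leq-\frac12
\end{equation}
for all $n\geq1$ and $t\in[1,2]$. In particular $\rho^+[z,g,0]\neq\rho^-[z,g,0]$, and no extension of the classical solution map is continuous at $z$.
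\end{theorem}

By Theorem \ref{thm:comp}(c), no such example exists with $z$ Lipschitz.

\subsection{Elementary moves}
We first work on the half-line $x>0$, with compactly supported entropy solutions in the sense of \cite{BLN,Otto} and with values in $[-3,3]$. A state is described by
\[W(x)=\int_x^\infty\rho(y)\,dy,\]
which is $3$-Lipschitz. We use three kinds of moves, each taking place on a time interval.

\begin{itemize}
\item A \emph{pause}. The path is constant, and the boundary datum may vary. The state does not change.
\item An \emph{intake} of length $\ell$ and value $v$. The path increases linearly by $(\ell,0)$ and the datum equals $v$. The density is translated to the right by $\ell$, and $(0,\ell)$ is filled with the value $v$.
\item A \emph{bend} of sign $\pm$, centre $v\in[-3,3]$ and size $s>0$. The path changes linearly by $\pm s(-v,1)$, and then linearly by $(-6s,0)$. The datum is any constant in $[-3,3]$.
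\end{itemize}

The first part of a bend solves the conservation law with flux $\pm\frac12((\xi-v)^2-v^2)$ for a time $s$. Its speeds are at most $6$, so on $x\geq6s$ the result is that of the Cauchy problem. The second part translates the region $x<6s$ out of the domain. By the Hopf--Lax formula \cite[Sec.~3.3--3.4]{Evans}, a bend maps $W$ to $(\sH_\pm W)(\cdot+6s)$, where
\begin{align*}
\sH_+W(x)&=\sup_y\Big\{W(y)+v(y-x)-\frac{(x-y)^2}{2s}\Big\}-\frac{v^2s}2,\\
\sH_-W(x)&=\inf_y\Big\{W(y)+v(y-x)+\frac{(x-y)^2}{2s}\Big\}+\frac{v^2s}2.
\end{align*}
The optimal $y$ lies within $6s$ of $x$. Thus the outcome of a bend does not depend on the boundary datum. Each of the three moves is non-expansive for the supremum norm of $W$.

\subsection{Amplification of the boundary datum}
\begin{definition}[Refinement]\label{def:refine}
Consider an intake of length $\ell$ and value $v$. Let $c>0$, $m\in\mathbb N$ and $s=\ell/(4cm)$. The \emph{refinement} of the intake with amplitude $c$ consists of $m$ repetitions of the following cycle:
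\begin{enumerate}
\item an intake of length $(6+2c)s$ and value $v+c$;
\item a bend of sign $+$, centre $v$ and size $s$, with datum $v+c$;
\item an intake of length $(6+2c)s$ and value $v-c$;
\item a bend of sign $-$, centre $v$ and size $s$, with datum $v-c$.
\end{enumerate}
In each cycle we insert three pauses, during which the datum moves linearly from $v$ to $v+c$, from $v+c$ to $v-c$, and from $v-c$ to $v$. The $7m$ moves share the time interval of the original intake equally.
\end{definition}

Over one cycle the path increases by $(4cs,0)=(\ell/m,0)$. The refined path therefore differs from the original one by $O(1/m)$, and its Lipschitz constant does not depend on $m$.

We say that a sequence of moves is run with \emph{bias} $\beta$ if $\beta$ is added to the value of every intake, while the paths and the bends are left unchanged.

\begin{lemma}[Amplification]\label{lem:amplify}
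Let $|v|+2c\leq3$ and $|\beta|\leq c$. Start from any state. The outcome of the refinement run with bias $\beta$ differs from that of the original intake run with bias $\frac32\beta$ by at most $C/m$ in the supremum norm, where $C$ depends only on $\ell$ and $c$.
\end{lemma}
\begin{proof}
We keep the state fixed and let the left endpoint of the domain move. An intake of value $l$ then replaces a function $W$ on $[r,\infty)$ by a restriction of its extension
\[E_r^lW(y)=W(r)+l(r-y)\quad(y\leq r),\qquad E_r^lW(y)=W(y)\quad(y\geq r).\]
Replacing $W(y)$ by $W(y)+vy$ reduces the proof to $v=0$, since the constants $\mp v^2s/2$ cancel over each cycle. All functions below are $6$-Lipschitz.

Put $l=c+\beta\in[0,2c]$ and $l'=-c+\beta\in[-2c,0]$. The first half of a cycle maps $W$ on $[r,\infty)$ to $\sH_+E_r^lW$ on $[r-2cs,\infty)$. The second half does the same with $\sH_-$ and $l'$. We call these half cycles positive and negative.

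\smallskip\noindent\textbf{One cycle.} Let $r'=r-2cs$ and $r''=r-4cs$, and put
\[\tilde W=E_r^lW,\qquad W_1=\sH_+\tilde W,\qquad W_2=\sH_-E_{r'}^{l'}W_1.\]
We claim that
\begin{equation}\label{cycle}
W_2\geq W\ \text{ on }[r,\infty),\qquad W_2(r'')\geq W(r)+\tfrac32\beta\,(r-r'').
\end{equation}
Split the infimum defining $W_2(x)$ into the ranges $y\geq r'$ and $y\leq r'$. By the definition of $\sH_+$, we have $W_1(y)+(x-y)^2/(2s)\geq\tilde W(x)$. So the first range contributes at least $\tilde W(x)$. In the second range we minimise the parabola
\begin{equation}\label{parabola}
y\mapsto W_1(r')+l'(r'-y)+\frac{(x-y)^2}{2s},
\end{equation}
whose vertex is at $y=x+l's$. If $x\geq r$, the vertex is at least $r'$. The minimum over $y\leq r'$ is then attained at $r'$, which belongs to the first range. This proves the first inequality in \eqref{cycle}.

Now let $x=r''$. The first range contributes at least
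\[\tilde W(r'')=W(r)+4cs\,l\geq W(r)+6cs\beta.\]
For the second range, the choice $y=r'-ls$ in the definition of $W_1(r')$ gives
\[W_1(r')\geq W(r)+2csl+\frac{l^2s}2.\]
The minimum of \eqref{parabola} over all $y\in\R$ is $W_1(r')+2csl'-l'^2s/2$, which is therefore at least
\[W(r)+2cs(l+l')+\frac s2(l^2-l'^2)=W(r)+6cs\beta.\]
Since $6cs\beta=\frac32\beta(r-r'')$, this proves \eqref{cycle}.

\smallskip\noindent\textbf{Lower bound.} Let $W$ be the initial state on $[0,\infty)$, and let $W^*=E_0^{3\beta/2}W$. On $[-\ell,\infty)$, this is the outcome of the original intake with bias $\frac32\beta$. Iterating \eqref{cycle} shows that the final state is at least $W^*$ on $[0,\infty)$ and at the points $-4csi$, $1\leq i\leq m$. By the Lipschitz bound it is at least $W^*-Cs$ on $[-\ell,\infty)$.

\smallskip\noindent\textbf{Upper bound.} Under $W\mapsto-W$ and $\beta\mapsto-\beta$, positive and negative half cycles are exchanged. Hence a negative half cycle followed by a positive one satisfies \eqref{cycle} with both inequalities reversed. The refinement consists of one positive half cycle, $m-1$ such pairs, and one negative half cycle. A single half cycle changes the distance to $W^*$ by at most $Cs$. So the final state is at most $W^*+Cs$.
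\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}
\begin{proof}
Let $c_n=(2/3)^n$. We construct sequences of moves on $[0,2]$, with paths $z^{(n)}$ and continuous data $g^{(n)}$ at $x=0$.

\smallskip\noindent\textbf{The construction.} Level $0$ is an intake of length $1$ and value $0$ on $[0,1]$, starting from $z^{(0)}_0=0$, followed by a pause on $[1,2]$ with datum $0$. Level $n+1$ is obtained by refining every intake of level $n$ with amplitude $c_{n+1}$ and $m=m_n$ cycles. Pauses and bends are never altered.

The values $v$ of the intakes of level $n$ satisfy $|v|\leq c_1+\dots+c_n=2-2c_n$, so Lemma \ref{lem:amplify} applies to them. We have $\|g^{(n+1)}-g^{(n)}\|_\infty\leq c_{n+1}$. Hence $g^{(n)}$ converges uniformly to a continuous $g$ with $|g|\leq2$.

Let $\mathcal W_n(\beta)$ be the final state of level $n$, run with bias $\beta$ from the zero state. We choose $m_n$ so large that
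\begin{enumerate}
\item $\|\mathcal W_{n+1}(\tau c_{n+1})-\mathcal W_n(\tau c_n)\|_\infty\leq2^{-n}/12$ for all $|\tau|\leq1$;
\item all intakes of level $n+1$ have length at most $2^{-n-1}$;
\item $\Delta=z^{(n+1)}-z^{(n)}$ satisfies $\|\Delta\|_\infty\leq2^{-n-2}$ and $|\Delta_t-\Delta_s|\leq2^{-n}\varpi(|t-s|)$.
\end{enumerate}
The first condition can be met by Lemma \ref{lem:amplify}, because level $n$ has finitely many intakes and all moves are non-expansive. For the third, note that $|\Delta_t-\Delta_s|\leq C_n\min(|t-s|,1/m_n)$ with $C_n$ independent of $m_n$, and that $\varpi(h)/h\to\infty$. Thus $z^{(n)}$ converges uniformly to a path $z$ with the stated modulus. Since $\mathcal W_0(\tau)(0)=\tau$, the first condition gives
\begin{equation}\label{mass}
|\mathcal W_n(\tau c_n)(0)-\tau|\leq\tfrac16\qquad\text{for all }n\text{ and all }|\tau|\leq1.
\end{equation}

\smallskip\noindent\textbf{Producing the bias by a change of path.} Consider an intake of level $n\geq1$ with value $v$, on a time interval $I$. The interval $I$ contains bends of level $n+1$ of both signs, and these are never altered. So $I$ has subintervals $I^\pm$ on which $g=v\pm c_{n+1}$.

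Define $z^{(n,\pm)}$ by modifying $z^{(n)}$ on every such $I$, so that the whole intake is performed linearly during $I^\pm$ and the path is constant on the rest of $I$. Then $\|z^{(n,\pm)}-z^{(n)}\|_\infty\leq2^{-n}$, and so $z^{(n,\pm)}\to z$.

On the pauses and bends of level $n$ we have $g=g^{(n)}$. Therefore the entropy solution $\rho^{(n,\pm)}$ on the half-line with data $(z^{(n,\pm)},g,0)$ performs the moves of level $n$ with bias $\pm c_{n+1}=\pm\frac23c_n$. By \eqref{mass}, its mass for $t\in[1,2]$ is within $\frac16$ of $\pm\frac23$.

\smallskip\noindent\textbf{Passing to the interval.} Let $(y^1,y^2)$ be one of the paths $z^{(n,\pm)}$. Then $|y^1|\leq2$ and $|y^2|\leq1$. The two functions
\[\frac{(11+y^1_t-x)_+}{2-y^2_t},\qquad-\frac{(11+y^1_t-x)_+}{2+y^2_t}\]
are Lipschitz solutions of \eqref{burgers} driven by this path, and at $x=0$ they are at least $3$ in absolute value. By the classical comparison principle \cite{Otto}, $\rho^{(n,\pm)}$ lies between them, and so it vanishes for $x\geq13$. Setting $g=0$ at $x=14$, we see that $\rho^{(n,\pm)}$ is the entropy solution on $U$. This proves \eqref{apart}.

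Finally, by Lemma \ref{lem:classical}(b) and Proposition \ref{prop:compact}, both sequences have limit points which are generalised solutions with data $(z,g,0)$. By \eqref{apart} and \eqref{sandwich},
\[\int_1^2\!\!\int_U\big(\rho^+[z,g,0]-\rho^-[z,g,0]\big)\,dx\,dt\geq1.\qedhere\]
\end{proof}

\begin{remark}
The factor $3/2$ has a simple origin. Under inflow, the mass entering at $x=0$ is $\int\sigma(g+\beta)\cdot dz$, and its derivative in $\beta$ at $\beta=0$ is $\int(dz^1+g\,dz^2)$. The area term $\int g\,dz^2$ is not controlled by the uniform norms of $g$ and $z$. It is absent from the Cauchy problem, and it reduces to an increment of $z^2$ when $g$ is constant.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ACW} K. Ammar, J. Carrillo and P. Wittbold. Scalar conservation laws with general boundary condition and continuous flux function. \emph{J. Differential Equations} 228 (2006).
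\bibitem{ABK} B. Andreianov, Ph. B\'enilan and S. N. Kruzhkov. $L^1$-theory of scalar conservation law with continuous flux function. \emph{J. Funct. Anal.} 171 (2000).
\bibitem{BLN} C. Bardos, A. Y. le Roux and J.-C. N\'ed\'elec. First order quasilinear equations with boundary conditions. \emph{Comm. Partial Differential Equations} 4 (1979).
\bibitem{Car} J. Carrillo. Entropy solutions for nonlinear degenerate problems. \emph{Arch. Ration. Mech. Anal.} 147 (1999).
\bibitem{CP} G.-Q. Chen and B. Perthame. Well-posedness for non-isotropic degenerate parabolic-hyperbolic equations. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 20 (2003).
\bibitem{Clini} A. Clini. Porous media equations with nonlinear gradient noise and Dirichlet boundary conditions. \emph{Stochastic Process. Appl.} 159 (2023).
\bibitem{Evans} L. C. Evans. \emph{Partial Differential Equations}, second edition. American Mathematical Society, 2010.
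\bibitem{FG19} B. Fehrman and B. Gess. Well-posedness of nonlinear diffusion equations with nonlinear, conservative noise. \emph{Arch. Ration. Mech. Anal.} 233 (2019).
\bibitem{FG24} B. Fehrman and B. Gess. Well-posedness of the Dean--Kawasaki and the nonlinear Dawson--Watanabe equation with correlated noise. \emph{Arch. Ration. Mech. Anal.} 248 (2024).
\bibitem{FL} H. Frid and Y. Li. A boundary value problem for a class of anisotropic degenerate parabolic-hyperbolic equations. \emph{Arch. Ration. Mech. Anal.} 226 (2017). Corrected version: arXiv:1606.05795.
\bibitem{FLMNZ} H. Frid, Y. Li, D. Marroquin, J. F. C. Nariyoshi and Z. Zeng. A boundary value problem for a class of anisotropic stochastic degenerate parabolic-hyperbolic equations. arXiv:2201.09713.
\bibitem{GSe} P. Gassiat and B. Seeger. The Neumann problem for fully nonlinear SPDE. \emph{Ann. Appl. Probab.} 34 (2024).
\bibitem{GS15} B. Gess and P. E. Souganidis. Scalar conservation laws with multiple rough fluxes. \emph{Commun. Math. Sci.} 13 (2015).
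\bibitem{GS17} B. Gess and P. E. Souganidis. Stochastic non-isotropic degenerate parabolic-hyperbolic equations. \emph{Stochastic Process. Appl.} 127 (2017).
\bibitem{IV} C. Imbert and J. Vovelle. A kinetic formulation for multidimensional scalar conservation laws with boundary conditions and applications. \emph{SIAM J. Math. Anal.} 36 (2004).
\bibitem{KN} K. Kobayasi and D. Noboriguchi. A stochastic conservation law with nonhomogeneous Dirichlet boundary conditions. \emph{Acta Math. Vietnam.} 41 (2016).
\bibitem{KO} K. Kobayasi and H. Ohwa. Uniqueness and existence for anisotropic degenerate parabolic equations with boundary conditions on a bounded rectangle. \emph{J. Differential Equations} 252 (2012).
\bibitem{LW} Y. Li and Q. Wang. Homogeneous Dirichlet problems for quasilinear anisotropic degenerate parabolic-hyperbolic equations. \emph{J. Differential Equations} 252 (2012).
\bibitem{LPS13} P.-L. Lions, B. Perthame and P. E. Souganidis. Scalar conservation laws with rough (stochastic) fluxes. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 1 (2013).
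\bibitem{LPS14} P.-L. Lions, B. Perthame and P. E. Souganidis. Scalar conservation laws with rough (stochastic) fluxes: the spatially dependent case. \emph{Stoch. Partial Differ. Equ. Anal. Comput.} 2 (2014).
\bibitem{LPT} P.-L. Lions, B. Perthame and E. Tadmor. A kinetic formulation of multidimensional scalar conservation laws and related equations. \emph{J. Amer. Math. Soc.} 7 (1994).
\bibitem{MPT} C. Mascia, A. Porretta and A. Terracina. Nonhomogeneous Dirichlet problems for degenerate parabolic-hyperbolic equations. \emph{Arch. Ration. Mech. Anal.} 163 (2002).
\bibitem{MV} A. Michel and J. Vovelle. Entropy formulation for parabolic degenerate equations with general Dirichlet boundary conditions and application to the convergence of FV methods. \emph{SIAM J. Numer. Anal.} 41 (2003).
\bibitem{Otto} F. Otto. Initial-boundary value problem for a scalar conservation law. \emph{C. R. Acad. Sci. Paris S\'er. I Math.} 322 (1996).
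\bibitem{Per} B. Perthame. \emph{Kinetic Formulation of Conservation Laws}. Oxford University Press, 2002.
\bibitem{Popat} S. Popat. Well-posedness of the generalised Dean--Kawasaki equation with correlated noise on bounded domains. \emph{Stochastic Process. Appl.} 179 (2025).
\end{thebibliography}

\end{document}
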